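# Non-Uniqueness of Best Harmonic Approximation in the Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous function on a plane domain has only one best analytic approximant in $L^1$. We show that the corresponding statement for harmonic functions is false in every dimension. Any smooth strictly star-shaped domain can be perturbed, by as little as one likes, so that some smooth function has a whole segment of best harmonic approximants. In particular this happens in strictly convex domains arbitrarily close to the ball, and in the plane the domain and the function can be real-analytic. For the ball itself we prove, in every dimension, that two best approximants cannot differ by a bounded function, or by the Poisson integral of a measure that charges no set of dimension at most $n-2$.

## 1. Introduction.

Let $G$ be a bounded domain in $\mathbf R^n$, $n\ge2$, and let $L^1_h(G)$ be the space of integrable harmonic functions in $G$. We work with real functions, since a real function can only have real best approximants. By a normal families argument, every $\omega\in L^1(G)$ has at least one nearest point in $L^1_h(G)$, which we call a *best approximant*. We consider two questions about continuous $\omega$:

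(i) Is the best approximant unique, at least when $\omega$ and $G$ are very regular?

(ii) If $G$ is the unit ball $\mathbf B$, how can two best approximants differ?

For approximation by analytic functions, S.Ya. Khavinson [Kh] proved that continuity of $\omega$ implies uniqueness. The proof works in any plane domain, and rests on the fact that the zeros of an analytic function do not separate the domain. D. Khavinson, McCarthy and Shapiro [KMS, §3.2] asked whether the theorem has a harmonic analogue. Uniqueness is known for certain subharmonic $\omega$ ([GHJ], [GHR]; see also [AGHR]) and for radial $\omega$ [KMS].

For general continuous $\omega$, the best result we know is [KMS, Theorem 3.6]: in the disk, two best approximants cannot differ by a bounded function, or by one in a harmonic Hardy class $h^p$, $p>1$. Its proof uses a boundary uniqueness theorem whose higher-dimensional form is called into doubt by the example of Bourgain and Wolff [BW]. The counterexamples to uniqueness in [KMS] need an unbounded domain or a singular weight. (For the role of the weight in finite-dimensional problems, see [PW].)

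We show that the answer to (i) is no. The domains on which uniqueness fails are dense among all smooth strictly star-shaped domains, so neither smoothness, nor convexity, nor closeness to a ball can guarantee it. The difference of the two approximants in our examples has a single pole on the boundary, like that of the Poisson kernel. Our answer to (ii) is that, for moderately smooth $\omega$, a singularity concentrated on a very small set is the only possibility in the ball. **We do not decide whether this possibility occurs in the ball itself.**

The paper is arranged as follows. Section 2 reduces the problem to one about nodal domains. Section 3 contains the counterexamples. Section 4 treats the ball.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $E$ is the fundamental solution of the Laplacian.

## 2. Non-uniqueness and nodal domains.

A *nodal domain* of a harmonic function $h$ is a component of $\{h\ne0\}$. We say that a set $N\subset G$ *bisects* $G$ if
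$$\int_N g=\frac12\int_G g\qquad\text{for all } g\in L^1_h(G).\tag{2.1}$$
Both lemmas below are instances of the usual duality. The first is contained in the proof of [KMS, Theorem 3.6].

**Lemma 2.1.** *If a continuous $\omega\in L^1(G)$ has best approximants $h_1\ne h_2$, then some union of nodal domains of $h_1-h_2$ bisects $G$. So does the union of the remaining nodal domains.*

**Proof.** By the Hahn–Banach theorem there is a function $s$, with $|s|\le1$, that annihilates $L^1_h(G)$ and satisfies $s(\omega-h_i)=|\omega-h_i|$ a.e. for $i=1,2$. Hence $(\omega-h_1)(\omega-h_2)\ge0$ everywhere. It follows that $f=\omega-\frac12(h_1+h_2)$ satisfies $|f|\ge\frac12|h_1-h_2|$. So $f$ has constant sign on each nodal domain, and $s=\operatorname{sgn}f$ a.e. Take the union of the nodal domains on which $f<0$. ◁

**Lemma 2.2.** *Suppose $N$ bisects $G$, and let $h\in L^1_h(G)$, $\omega\in L^1(G)$. If $\omega\le0\le h$ on $N$ and $\omega\ge\max(0,h)$ on $G\setminus N$, then $\tau h$ is a best approximant to $\omega$ for every $\tau\in[0,1]$.*

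**Proof.** Let $s=1-2\chi_N$. For every $g\in L^1_h(G)$,
$$\int_G|\omega-g|\ge\int_G s(\omega-g)=\int_G s(\omega-\tau h)=\int_G|\omega-\tau h|.\qquad ◁$$

## 3. Domains on which uniqueness fails.

Let $D$ be a bounded domain with $C^\infty$ boundary and outer normal $\nu$. We assume that $D$ is strictly star-shaped about the origin, that is, $x\cdot\nu>0$ on $\partial D$. For a small function $\phi$ on $\partial D$, put
$$D_\phi=\{rx:\ x\in\partial D,\ 0\le r<1+\phi(x)\}.$$

**Theorem 3.1.** *Let $n\ge2$, $k\ge2$ and $\varepsilon>0$. There are a function $\phi$ with $\|\phi\|_{C^k(\partial D)}<\varepsilon$, a function $\omega\in C^\infty(\mathbf R^n)$, and a non-zero $h\in L^1_h(D_\phi)$ such that all the functions $\tau h$, $0\le\tau\le1$, are best approximants to $\omega$ on $D_\phi$. If $n=2$, then $\partial D_\phi$ and $\omega$ can be taken real-analytic.*

Runge's theorem lets us prescribe a nodal domain $N$ approximately, and the resulting error in (2.1) can be absorbed by moving the boundary. But the maximum principle forces $N$ to reach the boundary, and there the two adjustments interfere. We therefore let $N$ touch the boundary at one point only, where $h$ will have its pole.

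After a preliminary perturbation we may assume that $\partial D$ is real-analytic. Fix $e\in\partial D$ and let $\rho(x)=|x-e|$. Let $d(x)$ be the signed distance to $\partial D$, positive in $D$. We use two classical facts.

**(A)** [AG, §2.6] If $U$ is a bounded open set with connected complement, then every harmonic function in $U$ is a locally uniform limit of harmonic polynomials. By dilation, harmonic polynomials are therefore dense in $L^1_h(D_\phi)$ and in $C(\partial D)$.

**(B)** [MN] Let $y\in\partial D$ and let $r$ be small. A bounded harmonic function in $D\cap B(y,r)$ that vanishes on $\partial D\cap B(y,r)$ extends harmonically to $B(y,cr)$, and its supremum increases at most by a factor $C$. The constants depend only on $D$.

Let $K$ be the Poisson kernel of $D$ with pole at $e$. It is comparable to $d\rho^{-n}$ in $D$. Apply (B) on balls of radius comparable to their distance from $e$. This extends $K$ to an open set $D^*=\{d>-c\rho\}$, with $|\nabla^2K|\le C\rho^{-n-1}$ near $\partial D$. After decreasing $c$ we get
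$$c\rho^{-n}\le K/d\le C\rho^{-n}\quad\text{in } D^*\setminus\partial D.\tag{3.1}$$
In particular $|K|\le C\rho^{1-n}$, so $K$ is integrable.

The proof of the theorem uses three lemmas.

**Lemma 3.2.** *There is $F_0\in C_c^\infty(D)$ such that $0\le F_0\le\frac74$, $F_0=1$ on some ball $B_*$, and $\int F_0g=\int_Dg$ for all harmonic polynomials $g$.*

**Proof.** By the Cauchy–Kovalevskaya theorem there is a function $v$ near $\partial D$ with $\Delta v=1$ and zero Cauchy data. In a thin collar $0<d\le d_0$ we have $v>0$ and $|\nabla v|^2\le3v$. Choose a smooth $\Psi$ with
$$\Psi(t)=t\ \text{ near }0,\qquad 0\le\Psi'\le1,\qquad -\tfrac14\le t\Psi''\le0,$$
which is constant for $t\ge\frac12\min_{d=d_0}v$. To do so, let $\Psi'$ decrease slowly as a function of $\log t$.

Extend $u=\Psi(v)$ by a constant to the rest of $D$, and put $F_0=1-\Delta u$. In the collar $F_0=1-\Psi'(v)-\Psi''(v)|\nabla v|^2$, which gives the bounds. Green's formula gives the identity. ◁

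The next lemma is a local existence theorem for the inverse problem of potential theory. Results of this kind are classical (see [I]); we prove the form we need. Let $Y$ be the Banach space of functions on $\mathbf R^n$ with bounded continuous derivatives up to order $k+2$.

**Lemma 3.3.** *There is a $C^1$ map $F\mapsto\phi[F]$ from a neighborhood of $F_0$ in $Y$ to $C^{k,1/2}(\partial D)$ such that $\phi[F_0]=0$ and*
$$\int_{D_{\phi[F]}}(1-F)\,g=0\tag{3.2}$$
*for all harmonic polynomials $g$. Its derivative $\Pi$ at $F_0$ is determined by*
$$\int_{\partial D}(\Pi p)\,g\;x\cdot\nu\,dS=\int_Dp\,g.\tag{3.3}$$

**Proof.** The operator $\mathcal Lg=x\cdot\nabla g+g$ maps the harmonic polynomials onto themselves. Given $\phi$ and $f=1-F$, solve
$$\Delta w=x\cdot\nabla f+(n-1)f\ \text{ in } D_\phi,\qquad w=0\ \text{ on }\partial D_\phi.$$
The divergence theorem and Green's formula give
$$\int_{D_\phi}f\,\mathcal Lg=\int_{\partial D_\phi}(f\,x\cdot\nu-\partial_\nu w)\,g\,dS.\tag{3.4}$$
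Let $\mathcal E(\phi,F)\,dS$ be the pull-back of $(f\,x\cdot\nu-\partial_\nu w)\,dS$ to $\partial D$ under $x\mapsto(1+\phi(x))x$.

Extend this map to a $C^{k,1/2}$ diffeomorphism of $\overline D$ onto $\overline{D_\phi}$ that depends affinely on $\phi$, and transplant the Dirichlet problem to $D$. Its coefficients depend smoothly on $\phi$, and its right side is a $C^1$ function of $(\phi,F)$ with values in $C^{k-2,1/2}$. By the Schauder estimates, $\mathcal E$ is a $C^1$ map into $C^{k-1,1/2}(\partial D)$. By Lemma 3.2, $\mathcal E(0,F_0)=0$.

Differentiate (3.4) at $(0,F_0)$, writing $a=\dot\phi\;x\cdot\nu$. Since $F_0=0$ near $\partial D$,
$$\int_{\partial D}\dot{\mathcal E}\,g\,dS=\int_{\partial D}a\,\mathcal Lg\,dS-\int_D\dot F\,\mathcal Lg.\tag{3.5}$$
Let $\Lambda$ be the Dirichlet-to-Neumann map of $D$, and let $x_T$ be the tangential part of $x$. Then (3.5) shows that
$$\partial_\phi\mathcal E\,(\dot\phi)=\Lambda\big((x\cdot\nu)a\big)-\operatorname{div}_{\partial D}(a\,x_T)+a.$$
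This is a regular oblique derivative operator applied to the harmonic extension of $(x\cdot\nu)a$. So it is Fredholm of index zero from $C^{k,1/2}$ to $C^{k-1,1/2}$ [GT, §6.7]. It is injective by (3.5) and (A), and is therefore invertible.

The implicit function theorem now solves $\mathcal E=0$ for $\phi$. Formulas (3.4) and (3.5) give (3.2) and (3.3). ◁

The third lemma produces the nodal domains. The device of approximating a local harmonic function by a global one in order to prescribe level sets has been used, for example, in [EP]. Here we must also keep a pole, and carry parameters $t\in I=[-1,1]^n$.

**Lemma 3.4.** *Let $f_t(x)$ be continuous in $(t,x)$, with $0\le f_t\le\frac78$ and with supports in a fixed compact subset of $D$. Let $b:D\to Y$ be continuous, with $\|b\|\le C\rho^{-m}$ for some $m>0$, and let $\eta>0$. Then there are open sets $N_t\subset D$ and functions $h_t=K+q_t$, with $q_t$ a harmonic polynomial, such that:*

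(a) *$h_t>0$ on $N_t$, and $\overline{N_t}\subset D\cup\{e\}$. There is an open set $W_t\supset\overline{N_t}\cup\{e\}$ such that $h_t\le0$ on $(W_t\cap D^*)\setminus N_t$.*

(b) *The integral $J(t)=\int_D(\chi_{D\setminus N_t}-f_t)\,b\,dx$ converges absolutely, is continuous in $t$, and satisfies $\|J(t)\|<\eta$.*

**Proof.** *Step 1: cavities.* Take a cubical grid of mesh $\ell<1/16$. In each cell $\Delta$ that meets the support of some $f_t$, place a concentric closed cube of volume $\int_\Delta(f_t+\ell)$. Let $C_t$ be the union of these cubes. Since $b$ is uniformly continuous on compact sets, we can fix $\ell$ so small that the cells lie well inside $D$ and
$$\Big\|\int(\chi_{C_t}-f_t)\,b\Big\|<\eta/3\qquad(t\in I).$$

The cubes lie inside pairwise disjoint concentric cubes $\Delta^*$ that do not depend on $t$. Join the center of each $\Delta^*$ to the exterior of $D$ by a simple polygonal arc. We require that the arc leave $\Delta^*$ along a segment normal to a face and not return, and that it cross $\partial D$ once, transversally. It must also avoid the other cubes, the other arcs, and a fixed small ball about $e$. The arcs can be drawn one after another, because the part of $D$ not yet used stays connected.

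Thicken the arcs to disjoint closed tubes with union $T$, and put $A_t=D\setminus(C_t\cup T)$. If the tubes are thin, then:

- $\int_{T\cap D}\|b\|<\eta/3$;
- $A_t$ is connected and satisfies an exterior cone condition, uniformly in $t$;
- the complement of $A_t\cup B(e,r)$ is connected for all small $r$.

*Step 2: Poisson kernels.* Give $K$ the value $0$ on all of $\partial D$. Let $R_t\in C(\overline D)$ be harmonic in $A_t$ and equal to $K$ on $\overline D\setminus A_t$. The cone condition makes these functions equicontinuous. By uniqueness in the Dirichlet problem, $t\mapsto R_t$ is then continuous in the supremum norm. The function
$$H_t=K-R_t$$
is positive in $A_t$, by the maximum principle, and vanishes on the rest of $\overline D\setminus\{e\}$.

Choose an integer $l$ with $2l\ge m$, and let $Q$ be harmonic in $D$ with boundary values $\rho^{2l}$. Since $\rho^{2l}$ is subharmonic and $Q$ is Lipschitz,
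$$\rho^{2l}\le Q\le C(d+\rho^{2l})\quad\text{in }\overline D.$$
By (B) and the Cauchy–Kovalevskaya theorem, $Q$ and all the $R_t$ extend harmonically to a fixed small ball $B(e,2r_1)$. Moreover $t\mapsto R_t$ is continuous in $C^{2l}(\overline B(e,r_1))$, and $|R_t|\le C|d|$ near $e$.

For $0<\delta\le1$, let $S_{t,\delta}=\{x\in A_t:H_t\le4\delta Q\}$. By (3.1), the part of this set near $e$ lies in $\{d\le C\rho^{2l}\}$. Hence $C_t$, $T\cap D$ and $S_{t,\delta}$ all lie in one fixed set on which $\|b\|$ is integrable.

If $t_j\to t$ and $\delta_j\to0$, then the characteristic functions of $S_{t_j,\delta_j}$ tend to zero a.e. By dominated convergence and the compactness of $I$, we can fix $\delta$ so that
$$\int_{S_{t,\delta}}\|b\|<\eta/3\qquad(t\in I).$$

*Step 3: approximation.* We claim that there are harmonic polynomials $q_t$, of bounded degree and continuous in $t$, such that
$$|q_t+R_t+3\delta Q|\le\delta\rho^{2l}\quad\text{on } X_t=\{x\in D:H_t\ge\delta Q\}\cup\overline B(e,r_1).\tag{3.6}$$
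This condition is convex in $q_t$. By a partition of unity, it suffices to satisfy it for $t$ near a given $t_0$.

For such $t$, the set $X_t$ lies in
$$X'=\{x\in D:H_{t_0}\ge\delta Q/2\}\cup\overline B(e,r_1),$$
which is a compact subset of $A_{t_0}\cup B(e,2r_1)$. By (A) there is a harmonic polynomial $q$ for which
$$\Xi_t=q+R_t+3\delta Q$$
is as small as we wish when $t=t_0$, both uniformly on $X'$ and in $C^{2l}(\overline B(e,r_1))$. The same is then true for $t$ near $t_0$. Let $q_t$ be $q$ minus the Taylor polynomial of $\Xi_t$ at $e$ of degree $2l-1$. That Taylor polynomial is harmonic, and Taylor's formula gives (3.6).

*Step 4: conclusion.* By (3.6),
$$H_t-4\delta Q\le h_t\le H_t-2\delta Q\quad\text{on } X_t\cap D.\tag{3.7}$$
Put $N_t=\{x\in D:H_t>\delta Q,\ h_t>0\}$. Then
$$\{H_t>4\delta Q\}\subset N_t\subset\{H_t>2\delta Q\}.\tag{3.8}$$
Thus $\overline{N_t}\subset A_t\cup\{e\}$. For any $r\le r_1$, the open set
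$$W_t=\{x\in D:H_t>\delta Q\}\cup B(e,r)$$
contains $\overline{N_t}$, and (3.7) gives $h_t\le0$ on $(W_t\cap D)\setminus N_t$.

On $\partial D$ near $e$ we have $q_t\le0$, by (3.6). Hence $q_t\le C|d|$ outside $D$ near $e$. At such points of $D^*$ we also have $K\le-c|d|\rho^{-n}$. So $h_t\le0$ on $(D^*\setminus D)\cap B(e,r)$ if $r$ is small. This proves (a).

By (3.8), $C_t\subset D\setminus N_t\subset C_t\cup T\cup S_{t,\delta}$. This gives the absolute convergence and the bound in (b).

For continuity, let $x\in D$ with $h_{t_0}(x)\ne0$. If $x\in N_{t_0}$, then $x\in N_t$ for $t$ near $t_0$. Otherwise either $h_{t_0}(x)<0$ or $H_{t_0}(x)\le\delta Q(x)$. In both cases $x\notin N_t$ for $t$ near $t_0$; in the second case this follows from (3.8). So $\chi_{N_t}\to\chi_{N_{t_0}}$ a.e., and dominated convergence applies. ◁

**Proof of Theorem 3.1.** The set $\Pi(C_c^\infty(B_*))$ is dense in $C^2(\partial D)$. Indeed, by (3.3), a functional that annihilates it gives a distribution on $\partial D$ whose Poisson integral vanishes on $B_*$, and hence on $D$.

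Let $j(\psi)\in\mathbf R^n$ consist of the value and the tangential gradient of $\psi$ at $e$. By density, and finite-dimensional linear algebra, there are $p_0,\dots,p_n\in C_c^\infty(B_*)$ whose images $\psi_i=\Pi p_i$ have the following properties:

- $j(\psi_1),\dots,j(\psi_n)$ is the standard basis of $\mathbf R^n$;
- $j(\psi_0)=0$, and $\psi_0$ is so close to $2\rho^2$ in $C^2$ that $\psi_0\ge\rho^2$.

For small $\kappa>0$ and $t\in I$, put
$$F_t=F_0+\kappa\Big(p_0+\sum_{i=1}^nt_ip_i\Big),\qquad f_t=F_0-\tfrac12F_t.$$
(Here $F_0$ always denotes the function of Lemma 3.2.) Then $0\le f_t\le\frac78$.

Let $\beta$ be a smooth radial function of integral $1$ supported in the open unit ball. For $z\in D$, put
$$\sigma(z)=c_0\kappa\rho(z)^2,\qquad b(z)=\sigma(z)^{-n}\,\beta\Big(\frac{\cdot-z}{\sigma(z)}\Big)\in Y,$$
where $c_0$ is a small constant depending only on $D$. Apply Lemma 3.4 with $m=2(n+k+2)$ and $\eta=\kappa^2$, and set
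$$\widetilde F_t=F_t-2J(t).$$
For a harmonic polynomial $g$, the mean value property and Lemma 3.2 give
$$\int_{\mathbf R^n}\widetilde F_t\,g=\int(F_t+2f_t)g-2\int_{D\setminus N_t}g=2\int_{N_t}g.\tag{3.9}$$

The functions $\phi_t=\phi[\widetilde F_t]$ depend continuously on $t$. As $\kappa\to0$,
$$\phi_t=\kappa\Big(\psi_0+\sum t_i\psi_i\Big)+o(\kappa)\quad\text{in } C^{k,1/2}(\partial D),$$
uniformly in $t$. So $\kappa^{-1}j(\phi_t)=t+o(1)$. By Brouwer's theorem there is $t=o(1)$ with $j(\phi_t)=0$. Fix this $t$, and write $\phi$, $N$, $h$, $W$, $\widetilde F$ for the corresponding objects. The remainder $\phi-\kappa\psi_0$ is $o(\kappa)$ in $C^2$ and vanishes with its gradient at $e$. For small $\kappa$ we therefore have $\|\phi\|_{C^k}<\varepsilon$ and
$$\tfrac12\kappa\rho^2\le\phi\le C\kappa\rho^2\quad\text{on }\partial D.\tag{3.10}$$

Let $G=D_\phi$. By (3.10), $D\subset G$, $e\in\partial G$, and $\overline G\setminus\{e\}\subset D^*$. Thus $h\in L^1_h(G)$, and $h\not\equiv0$ because it has a pole.

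We claim that $\overline B(z,\sigma(z))\subset G$ for every $z\in D$. If not, this ball contains a point $y=(1+\phi(x))x$ of $\partial G$. The Minkowski functional of $D$ is Lipschitz. It equals $1+\phi(x)$ at $y$ and is less than $1$ at $z$, so $\phi(x)\le C\sigma(z)$. Then $|x-z|\le C\sigma(z)\le\frac12\rho(z)$, and (3.10) gives $\phi(x)\ge\frac18\kappa\rho(z)^2$. The two bounds on $\phi(x)$ contradict each other when $c_0$ is small.

Consequently $\widetilde F$ vanishes outside $G$. By (3.2) and (3.9),
$$\int_Gg=\int_G\widetilde Fg=2\int_Ng$$
for all harmonic polynomials $g$. By (A), $N$ bisects $G$.

Choose $\omega\in C^\infty(\mathbf R^n)$ that is negative on $N$, zero on $\partial N$, and positive off $\overline N$. On $(G\cap W)\setminus N$ we have $h\le0\le\omega$. On the compact set $\overline G\setminus W$, the function $h$ is bounded and $\omega$ has a positive minimum. After $\omega$ is multiplied by a large constant, Lemma 2.2 applies. This proves the first assertion.

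Now let $n=2$. Then $K$ is the real part of a function with a simple pole at $e$. So $f=-\rho^2h$ is real-analytic near $e$, with $\nabla f(e)\neq0$, and $\partial N$ is an analytic arc near $e$.

The potential $u=E*(\chi_G-2\chi_N)$ is $C^1$, and it vanishes off $G$ by (2.1). It satisfies $\Delta u=1$ in $G$ near every point of $\partial G\setminus\{e\}$. Near $e$, the same is true of $u+2v\chi_N$, where $v$ solves $\Delta v=1$ with zero Cauchy data on $\partial N$. By the Schauder estimates these solutions are $C^2$ up to $\partial G$. A $C^1$ curve that carries zero Cauchy data for such a solution is analytic [KN]. So $\partial G$ is real-analytic.

Finally, shrink $W$ so that $f$ is real-analytic in $W$ and non-negative on $W\setminus N$. By the maximum principle, $f>0$ on $W\setminus\overline N$. The additive Cousin problem is solvable for real-analytic functions on $\mathbf R^2$ [C]. So $\log f=a_2-a_1$ on $W\setminus\overline N$, with $a_1$ real-analytic on $W$ and $a_2$ real-analytic on $\mathbf R^2\setminus\overline N$. The function equal to $f\exp a_1$ on $W$ and to $\exp a_2$ off $\overline N$ is real-analytic, and has the signs required of $\omega$. ◁

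**Remarks.**

(i) Take $D=\mathbf B$ and $\varepsilon$ small. Then $D_\phi$ is convex, with all principal curvatures as close to $1$ as we wish. Since every convex body is a limit of smooth ones, uniqueness fails on a dense set of convex bodies.

(ii) Map the planar example conformally onto the disk. We find that uniqueness fails in $L^1(\mathbf D,w\,dA)$ for some weights $w$ that are real-analytic on $\overline{\mathbf D}$ and uniformly as close to $1$ as we wish. The weight in the example of [KMS] is $|z-1|^{-4}$.

(iii) One of the best approximants is $0$, while all the others $\tau h$ have a pole. So a smooth function can have both a smooth best approximant and one that is as singular as the Poisson kernel.

## 4. Uniqueness in the ball.

We write $P[\lambda]$ for the Poisson integral of a finite signed measure $\lambda$ on $\partial\mathbf B$.

**Theorem 4.1.** *Let $\omega$ be continuous and integrable in $\mathbf B\subset\mathbf R^n$. Suppose that two distinct best approximants to $\omega$ differ by $P[\lambda]$. Then $|\lambda|$ gives positive mass to a compact set of Hausdorff dimension at most $n-2$. If $n=2$, then $\lambda$ has an atom.*

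**Corollary 4.2.** *In any dimension, two distinct best approximants to a continuous integrable function on $\mathbf B$ cannot differ by a bounded function, or by the Poisson integral of an integrable function. If in addition $\omega\in W^{1,1}(\mathbf B)$, then their difference always has the form $P[\lambda]$, with $\lambda$ as in Theorem 4.1.*

**Proof of the Corollary.** Only the last assertion needs proof. Let $h$ be any best approximant, and write $g_r(x)=g(rx)$ for $\frac12<r<1$. Then
$$\int_{\mathbf B}|\omega-h|\le\int_{\mathbf B}|\omega-h_r|\le r^{-n}\int_{r\mathbf B}|\omega-h|+\|\omega-\omega_r\|_1.$$
Both $\|\omega-\omega_r\|_1$ and $\int_{\mathbf B\setminus r\mathbf B}|\omega|$ are $O(1-r)$. Hence $\int_{\mathbf B\setminus r\mathbf B}|h|=O(1-r)$. So the increasing spherical means of $|h|$ are bounded, and $h$ is the Poisson integral of a measure. (For the disk, compare the remarks after [KMS, Theorem 4.1].) ◁

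We do not use any boundary uniqueness theorem for Cauchy data. Its place is taken by the positivity of the measure $\chi_N\,dx$.

**Proof of Theorem 4.1.** Let $h=P[\lambda]$ be the difference. By Lemma 2.1, some union $N$ of nodal domains of $h$ satisfies
$$\int_Ng=\tfrac12|\mathbf B|\,g(0),\qquad g\in L^1_h(\mathbf B).\tag{4.1}$$
So $U=E*\chi_N-\frac12|\mathbf B|E$ vanishes outside $\overline{\mathbf B}$. The first term is bounded on $\mathbf B$, independently of $N$. Hence $U\neq0$ for $0<|x|<r_0$, where $r_0$ depends only on $n$.

Choose a nodal domain $\Omega$ that meets $B(0,r_0)$. Exchanging $N$ with the union of the other nodal domains if necessary, we may assume that $\Omega\cap N=\emptyset$. Then
$$\partial\Omega\cap\partial\mathbf B\subset\overline N.\tag{4.2}$$
Indeed, suppose a small ball $B'$ about a point of $\partial\Omega\cap\partial\mathbf B$ misses $N$. Then $U$ is harmonic on the connected set $(\Omega\cup B')\setminus\{0\}$ and vanishes on an open part of it. So $U=0$ on $\Omega\setminus\{0\}$, which is false.

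The function $V=|h|\chi_\Omega$ is subharmonic and is at most $P[|\lambda|]$. Its least harmonic majorant is $P[\lambda_0]$, where $0\ne\lambda_0\le|\lambda|$, and $P[\lambda_0]-V$ is a Green potential. We use the Fatou–Naïm–Doob theorem and the relative Fatou theorem [AG, Ch. 9]. They show that, at $\lambda_0$-almost every $\xi$,

- $V/P[\lambda_0]$ has minimal fine limit $1$;
- $h/P[\lambda_0]$ has a finite non-tangential limit.

A truncated cone is not minimally thin at its vertex, so the second limit is $\pm1$. Thus every cone with vertex $\xi$, when suitably truncated, is free of zeros of $h$ and meets $\Omega$. It therefore lies in $\Omega$ and misses $N$. By Egorov's theorem there is a compact set $Z\neq\partial\mathbf B$, with $\lambda_0(Z)>0$, consisting of such points and such that
$$\frac{1-|x|}{|x-\xi|}\to0\quad\text{as } x\to\xi,\ x\in N,\ \text{ uniformly for }\xi\in Z.$$
It remains to show that $Z$ has dimension at most $n-2$, and is finite when $n=2$.

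Map $\mathbf B$ onto $\mathbf H=\{x=(x',x_n):x_n>0\}$ by a Möbius transformation that sends a point of $\partial\mathbf B\setminus Z$ to infinity. Apply the Kelvin transform to harmonic functions, and keep the same letters. We are then in the following situation.

**(H1)** $N$ is a union of nodal domains of a harmonic function $h\not\equiv0$ in $\mathbf H$, and $|h|\le Cx_n^{-n}$ on bounded sets.

**(H2)** There are a point $a\in\mathbf H$, a constant $c_*>0$, and a positive continuous weight $w\le C(1+|x|)^{-n-2}$ on $\overline{\mathbf H}$, such that $\mu=w\chi_N\,dx$ satisfies $\int g\,d\mu=c_*g(a)$ for all bounded harmonic $g$.

**(H3)** $Z$ is a compact subset of $\partial\mathbf H\cap\overline N$, and $x_n/|x-\xi|\to0$ as $x\to\xi$ in $N$, uniformly for $\xi\in Z$.

Here (H2) is (4.1), and the inclusion $Z\subset\overline N$ is (4.2). Put $m(\xi,r)=\mu(B(\xi,r))$. For $\xi\in Z$ we have $0<m(\xi,r)\le Cr^n$. The next two lemmas complete the proof. The first adapts a moment argument of Baouendi and Rothschild [BR].

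**Lemma 4.3.** *If $\xi\in Z$, then $m(\xi,r)$ does not vanish to infinite order as $r\to0$.*

**Proof.** Take $\xi=0$, and suppose it does. Then all the moments
$$M_j=\int|x|^{2-n-j}\,d\mu$$
are finite.

We first show that $N$ is nowhere very thin. There is an exponent $A$ such that
$$\mu(B(x,t))\ge ct^A\qquad\text{for } x\in N,\ |x|\le1,\ 0<t\le x_n/2.\tag{4.3}$$
We use a theorem of Mangoubi [M, Theorem 1.3$''$]. Suppose $h$ is harmonic in a ball $B$ and non-zero at the center. Then the component of $\{h\ne0\}\cap B$ that contains the center has volume at least $c\beta^{-2n}|B|$, where
$$\beta=\max\Big\{3,\ \log\frac{\sup_B|h|}{\sup_{\rho_0B}|h|}\Big\}$$
and $c$, $\rho_0\in(0,1)$ depend only on $n$.

Join $B(x,\rho_0t)$ to a fixed ball in $\mathbf H$ by a chain of $O(\log(1/t))$ balls on which $|h|\le Ct^{-n}$. The three balls inequality, applied along the chain, gives $\sup_{B(x,\rho_0t)}|h|\ge\exp(-Ct^{-C})$. So $\beta\le Ct^{-C}$ for $B=B(x,t)$, and (4.3) follows.

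For even $j$, let $Y_j(x)$ be the mean of $(x'\cdot\theta+ix_n)^j$ over the unit vectors $\theta\in\mathbf R^{n-1}$. This is a real homogeneous harmonic polynomial, with
$$|Y_j|\le|x|^j,\qquad|\partial_nY_j|\le j|x|^{j-1},\qquad Y_j(x',0)=c_j|x'|^j,$$
where $cj^{-n}\le c_j\le1$. With $\epsilon_j=c_j/(4j)$, it follows that $Y_j\ge\frac14c_j|x|^j$ when $0\le x_n\le\epsilon_j|x|$.

The Kelvin transform $g_j=|x|^{2-n-2j}Y_j$ satisfies the identity in (H2). To see this, apply (H2) to $g_j(x',x_n+t)$ and let $t\downarrow0$, using $M_j<\infty$. Hence, for some constant $C_0\ge3$,
$$\tfrac14c_jM_j\le C_0^j+2\int_{\{x_n>\epsilon_j|x|\}}|x|^{2-n-j}\,d\mu.\tag{4.4}$$

Suppose $x\in N$, $|x|\le1$ and $x_n>\epsilon_{2j}|x|$. Apply (4.3) with $t=\frac12\epsilon_{2j}|x|$. On that ball the modulus is at most $(1+1/j)|x|$, so
$$M_j\ge cj^{-A'}|x|^{A-j}$$
for some fixed $A'$. For $j>2A$ this bounds $1/|x|$ by $(Cj^{A'}M_j)^{1/(j-A)}$. Insert this bound in (4.4), with $2j$ in place of $j$:
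$$M_{2j}\le Cj^n\Big(C_0^{2j}+(Cj^{A'}M_j)^{(2j+n)/(j-A)}\Big).$$
Thus $L_j=\max\{j^{-1}\log M_j,\ \log C_0\}$ satisfies
$$L_{2j}\le(1+C/j)L_j+Cj^{-1}\log j.$$
So $L_j$ is bounded as $j$ runs through the powers of $2$, and $M_j\le C^j$ for these $j$. This forces $\mu$ to vanish near $0$, contrary to $m(0,r)>0$. ◁

**Lemma 4.4.** *The set $Z$ has Hausdorff dimension at most $n-2$, and is finite if $n=2$.*

**Proof.** Call a sequence $(\xi_j,r_j)$, with $\xi_j\in Z$ and $r_j\to0$, *$\gamma$-doubling* if
$$m(\xi_j,Rr_j)\le CR^\gamma m(\xi_j,r_j)\qquad(R\ge1),$$
with $C$ independent of $j$. By a half-integer we mean an element of $\mathbf Z+\frac12$.

**Assertion 1.** *Along a subsequence of any $\gamma$-doubling sequence, the measures $\mu_j=\mu(\xi_j+r_j\,\cdot)/m(\xi_j,r_j)$ converge vaguely to $p(x')\,dx'$ on $\partial\mathbf H$, where $p\ge0$ is a non-zero polynomial.*

A vague limit $\mu_\infty$ exists, is non-zero, and has polynomial growth. By (H3) it is carried by $\partial\mathbf H$. Taking $R=1/r_j$ shows that $m(\xi_j,r_j)\ge cr_j^\gamma$.

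Let $\varphi$ be a function on $\partial\mathbf H$ with $\hat\varphi\in C_c^\infty(\mathbf R^{n-1}\setminus\{0\})$. Its Poisson integral $g$ decreases faster than any power in $\overline{\mathbf H}$. By (H2),
$$\int\varphi\,d\mu_\infty=\lim\int g\,d\mu_j=\lim\frac{c_*\,g((a-\xi_j)/r_j)}{m(\xi_j,r_j)}=0.$$
So the Fourier transform of $\mu_\infty$ is supported at the origin. This proves Assertion 1.

For such a limit, $M_p(R)=\int_{|x'|<R}p$ is a non-zero polynomial in $R$. Therefore
$$M_p(R)\ \text{ cannot be }\ O(R^{\gamma'})\ \text{ on all of }(0,\infty)\ \text{ when }\gamma'\text{ is a half-integer.}\tag{4.5}$$

**Assertion 2.** *Let $(\xi_j,r_j)$ be $\gamma$-doubling, and let $\gamma'$ be a half-integer with $0<\gamma'\le\gamma$. Suppose that, for each $j$, $m(\xi_j,r)=O(r^{\gamma'})$ as $r\to0$. Then $m(\xi_j,tr_j)\le Ct^{\gamma'}m(\xi_j,r_j)$ for $0<t\le1$, with $C$ independent of $j$.*

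Choose $s_j\le r_j$ at which $s^{-\gamma'}m(\xi_j,s)$ is at least half its supremum over $(0,r_j]$. Then
$$m(\xi_j,Rs_j)\le2R^{\gamma'}m(\xi_j,s_j)\qquad(0<R\le r_j/s_j).$$
Together with the hypothesis, this shows that $(\xi_j,s_j)$ is $\gamma$-doubling. If $s_j/r_j\to0$ along a subsequence, Assertion 1 yields a limit that violates (4.5). So $s_j\ge cr_j$, and Assertion 2 follows.

Now fix $\xi\in Z$. By Lemma 4.3 there is a least half-integer $\gamma$ for which $\vartheta(r)=r^{-\gamma}m(\xi,r)$ is unbounded as $r\to0$. Clearly $\gamma>n$. Call $r$ a *record* if $\vartheta(r)=\max_{[r,\infty)}\vartheta$. The records form a closed set that accumulates at $0$.

Suppose there were records $r_j\to0$ with no record in $(\delta_jr_j,r_j)$, where $\delta_j\to0$. Then $\vartheta\le\vartheta(r_j)$ on $[\delta_jr_j,\infty)$, and Assertion 1 would again contradict (4.5). So there is $\Lambda$ such that $[r/\Lambda,r]$ contains a record for all small $r$. It follows that *every* sequence $(\xi,r_j)$ with $r_j\to0$ is $\gamma$-doubling.

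Given such a sequence, pass to a subsequence along which the measures $\mu_j$ converge to $p\,dx'$, and the sets $r_j^{-1}(Z-\xi)\cap\overline B(0,1)$ converge in the Hausdorff metric to a set $Z_\infty$. Let $\zeta=\lim(\xi_j-\xi)/r_j$ be a point of $Z_\infty$, with $\xi_j\in Z$. Since $p\not\equiv0$, the numbers $m(\xi_j,r_j)$ and $m(\xi,r_j)$ are comparable. So $(\xi_j,r_j)$ is also $\gamma$-doubling. Assertion 2, with $\gamma'=n-\frac12$, gives
$$\int_{|x'-\zeta|<t}p\le Ct^{n-1/2}\qquad(0<t\le1).$$
Hence $p(\zeta)=0$. Thus $Z_\infty$ lies in the zero set of $p$, which has dimension at most $n-2$.

We finish with Federer's standard argument [S, §3 and Appendix A]. Suppose $\mathcal H^s(Z)>0$ for some $s>n-2$. Then there are $\xi\in Z$ and $r_j\to0$ such that the Hausdorff content satisfies $\mathcal H^s_\infty(Z\cap\overline B(\xi,r_j))\ge cr_j^s$. Content is upper semicontinuous under convergence of compact sets. So $\mathcal H^s_\infty(Z_\infty)>0$, a contradiction.

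Finally let $n=2$, and apply Assertion 2 with $\xi_j=\xi$ and $\gamma'=\gamma-1$. We find that $M_p(R)$ is $O(R^{\gamma-1})$ at $0$ and $O(R^\gamma)$ at infinity. So $M_p$ is a monomial, and so is the even part of $p$. Since $p\ge0$, its odd part is bounded in modulus by this monomial, and therefore vanishes. Thus $p$ has no zero other than $0$, and $Z_\infty=\{0\}$. If there were points $\xi_j\to\xi$ in $Z\setminus\{\xi\}$, the choice $r_j=|\xi_j-\xi|$ would contradict this. So $Z$ is discrete, and hence finite. ◁

This completes the proof of Theorem 4.1. ◁

**Remark.** In the disk, Corollary 4.2 says that uniqueness for a smooth function can fail only through poles on the boundary like that of the Poisson kernel. Theorem 3.1 shows that a single such pole does destroy uniqueness in real-analytic domains arbitrarily close to the disk. So no proof of uniqueness for the ball can survive small perturbations of the domain.

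**Question.** Does some continuous function on the ball itself have two best harmonic approximants?
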